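\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\from}{\colon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\langs}{\mathcal{P}(2^{<\omega})}
\newcommand{\cantor}{2^\omega}
\newcommand{\concat}{{}^{\smallfrown}}
\newcommand{\join}{\oplus}
\newcommand{\restrict}{\restriction}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\define}[1]{\emph{#1}}
\renewcommand{\subset}{\subseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The failure of cocycle rigidity for Martin's ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the rates at which relativized halting probabilities converge
define a Borel cocycle from Turing equivalence to $\R^\omega$ which is
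trivial almost everywhere on the random extensions of each oracle, but is
ergodic for Martin's ultrafilter and for Marks's ultrafilter on the
polynomial time degrees. We then obtain new ultrafilters on countable Borel
equivalence relations, and an extension of polynomial time equivalence by
$\R$ which is not uniformly universal.
\end{abstract}

\section{Introduction}

\subsection{A cocycle from relativized halting probabilities}

This paper concerns the Borel invariants of Turing equivalence and of its
resource bounded refinements. Marks \cite{Mpoly} showed that polynomial time
Turing equivalence is a \define{universal} countable Borel equivalence
relation, so that every Borel equivalence relation with countable classes
is Borel reducible to it. He also extended Martin's ultrafilter, which is
generated by the \define{cones} $\{x : x \geq_T q\}$, to the polynomial time
degrees.

Two problems about Turing equivalence lie behind that work. One is
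Kechris's question of whether Turing equivalence is universal, which
Steifer \cite{Steifer} has just answered negatively. The other is Martin's
conjecture (see \cite{MSS}). Its first part says that a definable Turing
invariant function $f$ is either constant in degree on a cone, or satisfies
$f(x) \geq_T x$ on a cone. Building on Steifer's method, Kjos-Hanssen has
shown that if $f$ is Borel and the second alternative fails, then for every
$q$ in some cone, $f(q \join w) \equiv_T f(q)$ for almost every $w$ (see
\cite[Theorem 1.5]{Liu}). Call the set of all $q \join w$, with Lebesgue
measure on $w$, the \define{slice} over $q$. The first part of the
conjecture for Borel functions thus amounts to passing from triviality on
slices to triviality on a cone. We show that for cocycles there is no such
passage.

A \define{cocycle} of an equivalence relation $E$ into a group $G$ is a
function $c \from E \to G$ such that $c(x,z) = c(y,z)c(x,y)$. If $G$ is
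Polish, then $c$ is a \define{coboundary} on a Borel set $A$ if there is a
Borel $h \from A \to G$ with $c(x,y) = h(y)h(x)^{-1}$ for all equivalent
$x,y \in A$. Rigidity theorems for countable Borel equivalence relations are
usually proved by classifying cocycles. For example, a Borel homomorphism $f$
from $\equiv_T$ to the orbit relation of a free action of a countable group
has a cocycle given by $f(y) = c(x,y) \cdot f(x)$. If $c$ is a coboundary on
a cone, then $f$ maps a cone into one orbit. So if all Borel cocycles of
$\equiv_T$ were coboundaries on a cone, then Martin's ultrafilter would be
strongly ergodic, a conclusion that Thomas \cite{Thomas} derived from
Martin's conjecture.

Let $\Omega^x$ be Chaitin's halting probability relative to $x$, and let
$\Omega^x_s$ be its approximation after $s$ steps. If $x \equiv_T y$, then by
a theorem of Barmpalias and Lewis-Pye \cite{BLP} the limit
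\[\partial(x,y) = \lim_{s \to \infty} \log
\frac{\Omega^y - \Omega^y_s}{\Omega^x - \Omega^x_s}\]
exists and is finite. Clearly $\partial$ is a Borel cocycle from $\equiv_T$
to $(\R,+)$. Using the finite iterates of the Turing jump, we obtain a Borel
cocycle into $\R^\omega$:
\[D(x,y) = (\partial_n(x,y))_{n \in \omega}, \qquad \text{where }
\partial_n(x,y) = \partial(x^{(n)},y^{(n)}).\]
Our first theorem is that $D$ is trivial on every slice, and as far from
trivial as possible on every cone (see Theorem~\ref{main_2}).

\begin{thm}\label{main}
\mbox{}
\begin{enumerate}
\item For every $q$, there is a Turing invariant Borel set which contains
$q \join w$ for almost every $w$, and on which $D$ is a coboundary.
\item Fix a Borel action of $\R^\omega$ on a standard Borel space $Z$.
Suppose $\varphi$ is a Borel function from a cone to $Z$ such that
$\varphi(y) = D(x,y) \cdot \varphi(x)$ whenever $x \equiv_T y$. Then
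$\varphi$ is constant on a cone, and its value there is fixed by all of
$\R^\omega$.
\end{enumerate}
\end{thm}

In the language of ergodic theory, (2) says that $D$ has trivial Mackey
range. Thus $\partial$ behaves like the Radon--Nikodym cocycle of a measure
of type $\mathrm{III}_1$. More concretely, we have the following.

\begin{cor}\label{dense}
No nonzero finite real linear combination of the $\partial_n$ is a
coboundary on a cone, even modulo $\Z$. Moreover, suppose $P$ is a Borel set
meeting every degree in a cone, such as a pointed perfect set, and
$h \from P \to \R^\omega$ is Borel. Then for a cone of $x$, the set
$\{D(x,y) + h(y) : y \in P \text{ and } y \equiv_T x\}$ is dense in
$\R^\omega$.
\end{cor}

These results fall short of deciding Martin's conjecture. The group
$\R^\omega$ is connected, and we obtain no nontrivial cocycle into a
countable group. What they show is that the rigidity now known on slices
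does not transfer to cones by any principle that applies to cocycles into
all compact groups, or all abelian ones.

\subsection{Ultrafilters, universality, and uniformity}

Let $U$ be the ultrafilter of \cite{Mpoly} on the Borel sets of languages
that are invariant under polynomial time many-one equivalence
$\equiv_m^\PP$. Marks raised the problem of finding further natural
ultrafilters of this kind on countable Borel equivalence relations.
Theorem~\ref{main}(2) remains true for $U$, even when equivariance is only
assumed for $\equiv_m^\PP$, and this yields new examples.

Suppose $E$ is a Borel equivalence relation with
${\equiv_m^\PP} \subset E \subset {\equiv_T}$. Its \define{skew product} is
the countable Borel equivalence relation $\widetilde{E}$ on
$\langs \times \R$ where
\[(x,t) \mathrel{\widetilde{E}} (y,t') \iff x \mathrel{E} y \text{ and }
t' = t + \partial(x,y).\]
If $\partial$ were a coboundary, the classes of $\widetilde{E}$ over each
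class of $E$ would be classified by a real number. In fact they cannot be
separated by invariant Borel sets of positive measure.

\begin{thm}\label{ultrafilter}
The $\widetilde{E}$-invariant Borel sets $B$ for which
$\{x : B_x \text{ is conull}\} \in U$ form a $\sigma$-complete ultrafilter
on the $\widetilde{E}$-invariant Borel sets.
\end{thm}

The cocycle is also an obstruction to universality. A function $f$ is
\define{uniformly Turing invariant} if there is a
$u \from \omega^2 \to \omega^2$ such that whenever $x \equiv_T y$ via the
pair of programs $(i,j)$, we have $f(x) \equiv_T f(y)$ via $u(i,j)$.

\begin{thm}\label{uniform}
Suppose $x \mapsto (f(x),t(x))$ is a Borel homomorphism from $\equiv_T$ to
$\widetilde{E}$, and $f$ agrees in Turing degree on a cone with a uniformly
Turing invariant Borel function. Then this homomorphism maps a cone into a
single $\widetilde{E}$-class.
\end{thm}

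Hence $\widetilde{E}$, generated by the lifts of the Turing reductions, is
not uniformly universal in the sense of \cite{Mlong}. This is so even when
$E$ is polynomial time Turing equivalence, which is universal. Martin's
conjecture for Borel functions implies that the hypothesis on $f$ always
holds (see \cite{SS,Mlong}), and so implies that $\widetilde{E}$ is not
universal.

The closest earlier work is on halting probabilities. The limit defining
$\partial$ is due to Barmpalias and Lewis-Pye, and Miller \cite{Miller}
developed it into a derivation on the differences of left-c.e.\ reals.
Downey, Hirschfeldt, Miller, and Nies \cite{DHMN} showed that
$x \mapsto \Omega^x$ is never Turing invariant. Our proof uses parts of the
expansion of $\Omega$ as oracles, which is a familiar device in algorithmic
randomness (see for instance \cite{GMN}). It combines these with a classical
type $\mathrm{III}_1$ cocycle on a product space, and with a simplified form
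of the self-referential coding in \cite{Mpoly}.

\section{Preliminaries}
\label{sec:prelims}

When discussing Turing degrees, we identify the space $\langs$ of languages
with $\cantor$ by a computable bijection, and we identify subsets of
$\omega$ with their characteristic functions. We write $a =^* b$ if the
sequences $a$ and $b$ differ in finitely many places. ``Almost every'' refers
to Lebesgue measure $\lambda$ on $\cantor$.

In the game $G_A$ of \cite{Mpoly}, two players build a language length by
length. Player I is responsible for the strings that begin with $0$, player
II for those that begin with $1$, and I wins if the result is in $A$. If
$\sigma$ is a strategy for I, then $\sigma * y$ is the result when II puts
$1 \concat s$ into the language exactly when $s \in y$. The collection $U$
consists of the $\equiv_m^\PP$-invariant Borel sets $A$ for which I wins
$G_A$. It is a $\sigma$-complete ultrafilter on these sets
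\cite[Proposition 4.2]{Mpoly}. By Martin's argument, a Turing invariant
Borel set is in $U$ if and only if it contains a cone.

A real number $\alpha$ is \define{$z$-left-c.e.}\ if it is the limit of a
nondecreasing $z$-computable sequence of rationals $(\alpha_s)$, called a
\define{$z$-approximation}. We write \define{$z$-random} for Martin-L\"of
random relative to $z$. As in \cite{DHMN}, $\Omega^z$ is the halting
probability of a fixed prefix-free oracle machine which simulates every
other one after a prefix that does not depend on the oracle. We use the
following standard facts, which hold for every $z$ (see \cite{DH}, and
\cite{Jockusch} for the last).
\begin{enumerate}
\item[(R1)] $\Omega^z$ is $z$-left-c.e.\ and $z$-random, and
$z \join \Omega^z \equiv_T z'$.
\item[(R2)] A $z$-random real is $(z \join w)$-random for almost every $w$.
\item[(R3)] $(z \join w)^{(n)} \equiv_T z^{(n)} \join w$ for all $n$ and
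almost every $w$.
\item[(R4)] Let $n \geq 1$. Suppose that for each $\Sigma^0_n(z)$ set $W$ of
strings, some initial segment of $g$ is in $W$ or has no extension in $W$.
Then $(z \join g)^{(n)} \equiv_T z^{(n)} \join g$.
\end{enumerate}

We need the theorem of Barmpalias and Lewis-Pye in its relativized form.

\begin{thm}[\cite{BLP}; see also \cite{Miller}]\label{BLP}
Suppose $\alpha$ and $\beta$ have $z$-approximations $(\alpha_s)$ and
$(\beta_s)$, and $\beta$ is $z$-random. Then
\[\frac{d\alpha}{d\beta} = \lim_{s \to \infty}
\frac{\alpha - \alpha_s}{\beta - \beta_s}\]
exists, is finite, and does not depend on the choice of $z$-approximations.
\end{thm}

If $\alpha$ is also $z$-random, then exchanging $\alpha$ and $\beta$ shows
that $d\alpha/d\beta > 0$. These derivatives obey the chain rule. In
particular, if $x \equiv_T y$ and both $\beta$ and $\gamma$ are
$x$-left-c.e.\ and $x$-random, then
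\begin{equation}\label{chain}
\partial(x,y) = \log \frac{d\Omega^y}{d\gamma} + \log \frac{d\gamma}{d\beta}
- \log \frac{d\Omega^x}{d\beta}.
\end{equation}
So up to a coboundary, we may compute $\partial$ using any Borel choice of
relatively random left-c.e.\ reals and their approximations. For example,
changing the universal machine changes $D$ only by a coboundary.

Finally, we use two classical theorems. In a Borel action of a Polish group
on a standard Borel space, every stabilizer is closed
\cite[Theorem 9.17]{Kechris}. And a Borel function of an i.i.d.\ sequence
which takes values in a standard Borel space, and is invariant under finite
permutations of the sequence, is constant almost everywhere \cite{HS}.

\section{An ergodicity proof}

The first part of Theorem~\ref{main} is immediate from these facts. Given
$q$, consider the $x \geq_T q$ such that $\Omega^{q^{(n)}}$ is
$x^{(n)}$-random for every $n$. These form a Turing invariant Borel set,
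which contains almost every $q \join w$ by (R2) and (R3). By \eqref{chain},
on this set $D$ is the coboundary of the function
$h(x)(n) = \log (d\Omega^{x^{(n)}}/d\Omega^{q^{(n)}})$.

The rest of this section proves the following strengthening of the second
part.

\begin{thm}\label{main_2}
Fix a Borel action of $\R^\omega$ on a standard Borel space $Z$. Suppose
$A \in U$, and $\varphi \from A \to Z$ is a Borel function such that
$\varphi(y) = D(x,y) \cdot \varphi(x)$ whenever $x \equiv_m^\PP y$. Then
there is a point $z \in Z$ fixed by $\R^\omega$ such that
$\varphi^{-1}(\{z\}) \in U$.
\end{thm}

If $A$ is a cone and the equation holds whenever $x \equiv_T y$, then
$\varphi^{-1}(\{z\})$ is Turing invariant, and so contains a cone. Hence
Theorem~\ref{main_2} implies Theorem~\ref{main}(2).

The idea is to consider oracles that know a random set of the digits of
$\Omega^q$. The remaining digits form a real which is random and left-c.e.\
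relative to such an oracle. Revealing one more digit does not change the
degree of the oracle, but it multiplies the errors in the approximation to
this real by exactly the base of that digit. With two different bases we
obtain a dense group of values. We then move this family of oracles to any
given level of the jump hierarchy, and into any given set in $U$.

Let $r_k = 2$ if $k$ is even and $r_k = 3$ if $k$ is odd. For $a =^* b$ in
$\cantor$, let
\[\kappa(a,b) = \sum_k (b(k) - a(k)) \log r_k.\]

\begin{lemma}\label{digits}
For every $q$ there are Borel maps assigning to each $a \in \cantor$ a
sequence $y_a \in 4^\omega$ and a $(q \join y_a)$-approximation
$(\alpha_{a,s})$ of a real $\alpha_a$, such that:
\begin{enumerate}
\item If $a =^* b$, then $y_a =^* y_b$, and
$\alpha_b - \alpha_{b,s} = \exp(\kappa(a,b)) (\alpha_a - \alpha_{a,s})$ for
all large $s$.
\item For almost every $a$, $\alpha_a$ is $(q \join y_a)$-random.
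\item For almost every $a$, $(q \join y_a)' \equiv_T q' \join a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K = \prod_k \{0, \ldots, r_k - 1\}$, with its uniform product measure
and lexicographic order. Since $\Omega^q$ is irrational, there is a unique
$d \in K$ such that
\[\Omega^q = \sum_k \frac{d(k)}{r_0 r_1 \cdots r_k}.\]
This expansion takes each cylinder of $K$ to an interval with rational
endpoints and the same measure, so $d$ is a $q$-random element of $K$. Let
$d_s \in K$ consist of the first $s$ digits of $\Omega^q_s$, rounding down,
followed by zeroes. The $d_s$ are uniformly $q$-computable and
lexicographically nondecreasing, and they converge to $d$.

For $a \subset \omega$ and $e \in K$, let $y_{a,e}(k) = e(k)$ if $k \in a$,
and $y_{a,e}(k) = 3$ otherwise. Put $y_a = y_{a,d}$. Let $\lambda_a$ be the
uniform product measure on $\{e \in K : e \restrict a = d \restrict a\}$, and
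define
\[\alpha_a = \lambda_a(\{e : e <_\lex d\}), \qquad
\alpha_{a,s} = \lambda_a(\{e : e <_\lex d_s\}).\]
The set $\{e : e <_\lex d_s\}$ depends only on the first $s$ digits, so
$\alpha_{a,s}$ is a rational which is computable from $q \join y_a$,
uniformly in $s$. These sets increase to $\{e : e <_\lex d\}$. So
$(\alpha_{a,s})$ is a $(q \join y_a)$-approximation of $\alpha_a$.

It suffices to prove (1) when $b = a \cup \{k\}$ and $k \notin a$. Then
$y_a$ and $y_b$ differ only at $k$, and $\lambda_b(S) = r_k \lambda_a(S)$ for
every Borel $S \subset \{e : e(k) = d(k)\}$. Once $d_s$ agrees with $d$ up to
and including the digit $k$, this applies to
$S = \{e : d_s \leq_\lex e <_\lex d\}$. This gives
$\alpha_b - \alpha_{b,s} = r_k (\alpha_a - \alpha_{a,s})$.

For (2), when $a$ is coinfinite and $e \in K$, let
\[v(a,e) = \sum_{k \notin a} e(k) \prod_{j \leq k,\ j \notin a} r_j^{-1}\]
be the real whose digits are the digits of $e$ outside $a$. Then
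$\alpha_a = v(a,d)$, and $v(a,e)$ is uniformly computable from $a$ and $e$.
If we fix $a$ and $e \restrict a$, then $y_{a,e}$ is fixed, while $v(a,e)$ is
uniformly distributed in $[0,1]$.

Let $(W^z_j)$ be a universal oracle Martin-L\"of test on $[0,1]$, indexed so
that $W_j^z$ has measure at most $4^{-j}$ for every $z$. By Fubini's theorem,
\[V_j = \{(a,e) : a \text{ is coinfinite and }
v(a,e) \in W_j^{q \join y_{a,e}}\}\]
has measure at most $4^{-j}$. Apart from pairs where $a$ is cofinite, the
$V_j$ agree with uniformly $\Sigma^0_1(q)$ sets. Hence the sets
\[S_j = \{e \in K : \lambda(\{a : (a,e) \in V_j\}) > 2^{-j}\}\]
are uniformly $\Sigma^0_1(q)$, and $S_j$ has measure at most $2^{-j}$. Since
$d$ is $q$-random, it lies in only finitely many $S_j$. So the set of $a$
with $(a,d) \in \bigcap_j V_j$ is null, which proves (2).

For (3), let $z = q \join y_a$, where $a$ is coinfinite and $\alpha_a$ is
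$z$-random. Clearly $q' \join a \leq_T z'$. By Theorem~\ref{BLP}, there is a
$c$ such that $\Omega^z - \Omega^z_s \leq c(\alpha_a - \alpha_{a,s})$ for all
$s$. So $z \join \alpha_a$ computes $\Omega^z$, and by (R1),
\[z' \leq_T z \join \alpha_a \leq_T q \join a \join d \leq_T q' \join a.
\qedhere\]
\end{proof}

Next we need a version of jump inversion which respects finite changes.

\begin{lemma}\label{inversion}
For every $p$ and $n$ there is a continuous $G \from 4^\omega \to \cantor$
such that $G(y) \geq_T p$ and $G(y)^{(n)} \equiv_T p^{(n)} \join y$ for all
$y$, and such that $y_0 =^* y_1$ implies $G(y_0) =^* G(y_1)$.
\end{lemma}

\begin{proof}
For $i < 4$, let $\bar{\imath}$ be $i$ written with two bits. We will choose
a $p^{(n)}$-computable sequence of strings $\tau_k$, and let
$G(y) = p \join g_y$, where
\[g_y = \overline{y(0)} \concat \tau_0 \concat \overline{y(1)} \concat
\tau_1 \concat \cdots.\]
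Then finite changes to $y$ cause finite changes to $G(y)$, and
$p^{(n)} \join g_y \equiv_T p^{(n)} \join y$. If $n = 0$, let every $\tau_k$
be empty.

If $n \geq 1$, let $(W_k)$ effectively list the $\Sigma^0_n(p)$ sets of
strings. Given $\tau_0, \ldots, \tau_{k-1}$, there are $4^{k+1}$
possibilities $\rho$ for the part of $g_y$ which precedes $\tau_k$. Begin
with $\tau$ empty, and consider these $\rho$ in turn. If $\rho \concat \tau$
has an extension in $W_k$, lengthen $\tau$ so that
$\rho \concat \tau \in W_k$. Let $\tau_k$ be the final value of $\tau$. The
oracle $p^{(n)}$ can carry this out. Every $g_y$ now satisfies the
hypothesis of (R4) relative to $p$, and the lemma follows.
\end{proof}

The last lemma adapts the coding in \cite[Theorem 4.3]{Mpoly}. We need only a
homomorphism, but we must keep control of Turing degrees.

\begin{lemma}\label{coding}
For every $B \in U$ there are a real $p$ and a continuous
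$J \from \cantor \to B$ such that $u =^* v$ implies
$J(u) \equiv_m^\PP J(v)$, and $J(u) \equiv_T u$ for all $u \geq_T p$.
\end{lemma}

\begin{proof}
Let $p$ code a winning strategy $\sigma$ for player I in $G_B$. Let
$u^{[k]}$ be $u$ with its $k$th bit flipped. Define $J$ by
\[J(u) = \sigma * \left( \{0^{k+1} : u(k) = 1\} \cup
\{1 \concat 0^k \concat 1 \concat s : k \in \omega,\ s \in J(u^{[k]})\}
\right).\]
The strings of length at most $l$ in $J(u)$ are determined by $\sigma$, by
$u \restrict l$, and by the strings of length less than $l$ in the languages
$J(u^{[k]})$ for $k < l$. So this is a recursion on $l$, carried out for all
$u$ at once. It shows that $J$ is continuous and $J(u) \leq_T p \join u$.
Also $u \leq_T J(u)$, and $J(u) \in B$ because $\sigma$ is winning.

Finally, $s \in J(u^{[k]})$ if and only if
$1 \concat 1 \concat 0^k \concat 1 \concat s \in J(u)$. So
$J(u^{[k]}) \leq_m^\PP J(u)$ for all $u$ and $k$. Composing these reductions
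handles any finite change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_2}]
Let $\mathbf{e}_n$ be the $n$th unit vector of $\R^\omega$. Let $Z_n$ be the
set of points of $Z$ fixed by $t\mathbf{e}_m$ for all $t \in \R$ and $m < n$.
Since stabilizers are closed it is enough to consider rational $t$, so $Z_n$
is Borel. It is invariant because $\R^\omega$ is abelian. Hence
$A_n = \varphi^{-1}(Z_n)$ is a $\equiv_m^\PP$-invariant Borel set.

We claim that $A_n \in U$ for every $n$. We have $A_0 = A$. Suppose for a
contradiction that $A_n \in U$ and $A_{n+1} \notin U$, so that
$B = A_n \setminus A_{n+1}$ is in $U$. Take $p$ and $J$ from
Lemma~\ref{coding} for $B$, take $G$ from Lemma~\ref{inversion} for $p$ and
$n$, and apply Lemma~\ref{digits} to $q = p^{(n)}$. Define
\[x_a = J(G(y_a)).\]
Then $x_a \in B$ and $x_a^{(n)} \equiv_T q \join y_a$ for every $a$, and
$a =^* b$ implies $x_a \equiv_m^\PP x_b$.

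For $m \geq n$, let $\beta_a^m = \alpha_a$ if $m = n$, and
$\beta_a^m = \Omega^{p^{(m)}}$ if $m > n$. We check that for almost every
$a$, each $\beta_a^m$ is $x_a^{(m)}$-left-c.e.\ and $x_a^{(m)}$-random. For
$m = n$ this is Lemma~\ref{digits}(2). For $m > n$, Lemma~\ref{digits}(3) and
(R3) give
\[x_a^{(m)} \equiv_T (q' \join a)^{(m-n-1)} \equiv_T p^{(m)} \join a\]
for almost every $a$, and we apply (R1) and (R2). Fix a conull Borel set $C$
of such $a$ which is invariant under $=^*$.

Define a Borel function $h \from C \to \R^\omega$ by
\[h(a)(m) = \log \frac{d\Omega^{x_a^{(m)}}}{d\beta_a^m} \quad
\text{for } m \geq n, \qquad h(a)(m) = 0 \quad \text{for } m < n.\]
Suppose $a =^* b$ are in $C$. By \eqref{chain} and Lemma~\ref{digits}(1), the
vector $D(x_a,x_b) - h(b) + h(a)$ has $n$th coordinate $\kappa(a,b)$, and all
its later coordinates are $0$. Its first $n$ coordinates act trivially on
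$Z_n$. So the function $\psi(a) = (-h(a)) \cdot \varphi(x_a)$, which takes
its values in $Z_n \setminus Z_{n+1}$, satisfies
\begin{equation}\label{psi}
\psi(b) = (\kappa(a,b)\mathbf{e}_n) \cdot \psi(a).
\end{equation}

Regard $a$ as the i.i.d.\ sequence of pairs $(a(2k),a(2k+1))$. If $b$ is
obtained by permuting finitely many of these pairs, then $\kappa(a,b) = 0$.
So by \eqref{psi} and the Hewitt--Savage theorem, $\psi$ is almost everywhere
equal to some $z \in Z_n \setminus Z_{n+1}$. Choose $a$ with $0, 1 \notin a$
such that $\psi$ takes the value $z$ at each of $a$, $a \cup \{0\}$, and
$a \cup \{1\}$. By \eqref{psi}, both $(\log 2)\mathbf{e}_n$ and
$(\log 3)\mathbf{e}_n$ fix $z$. They generate a dense subgroup of
$\R\mathbf{e}_n$, and the stabilizer of $z$ is closed. So $z \in Z_{n+1}$.
This contradiction proves the claim.

By $\sigma$-completeness, $\bigcap_n A_n \in U$. For $x$ in this set,
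$\varphi(x)$ is fixed by the finitely supported vectors, which are dense, and
hence by all of $\R^\omega$. So on this set $\varphi$ is
$\equiv_m^\PP$-invariant. Since countably many Borel sets separate the points
of $Z$, and $U$ is a $\sigma$-complete ultrafilter, $\varphi$ is constant on
a set in $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
A nonzero finite linear combination of the coordinates defines an action of
$\R^\omega$ on $\R/\Z$ by translation, with no fixed point. If the
corresponding combination of the $\partial_n$ were a coboundary modulo $\Z$
on a cone, the witness would contradict Theorem~\ref{main}(2).

For the second statement, let $Z$ be the Effros Borel space of nonempty
closed subsets of $\R^\omega$, with the translation action. For $x$ in the
given cone, let $\varphi(x)$ be the closure of
$\{-D(x,y) - h(y) : y \in P,\ y \equiv_T x\}$. This is Borel because Turing
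degrees are countable. By the cocycle identity,
$\varphi(x_1) = \varphi(x_0) + D(x_0,x_1)$ whenever $x_0 \equiv_T x_1$. The
only fixed point in $Z$ is $\R^\omega$ itself, so $\varphi(x) = \R^\omega$ on
a cone.
\end{proof}

\section{Largeness notions and universality for extensions of polynomial
time equivalence}

Fix a Borel equivalence relation $E$ with
${\equiv_m^\PP} \subset E \subset {\equiv_T}$. We first show that $U$ and
Lebesgue measure combine to give an ultrafilter for $\widetilde{E}$.

\begin{proof}[Proof of Theorem~\ref{ultrafilter}]
If $B$ is $\widetilde{E}$-invariant, then $B_y = B_x + \partial(x,y)$
whenever $x \mathrel{E} y$. So $\{x : B_x \text{ is conull}\}$ is an
$E$-invariant Borel set, and the collection in the theorem is a
$\sigma$-complete proper filter.

Let $\nu$ be a probability measure on $\R$ equivalent to Lebesgue measure,
and let $Z$ be its measure algebra. This is a Polish space, on which
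$\R^\omega$ acts continuously by translation by its $0$th coordinate. The
only fixed points are the classes of $\emptyset$ and $\R$. Let $\varphi(x)$
be the class of $B_x$. Then $\varphi$ is Borel, since
$x \mapsto \nu(B_x \mathbin{\triangle} S)$ is Borel for every Borel $S$. By
Theorem~\ref{main_2}, there is a set in $U$ on which $B_x$ is always conull
or always null. So $B$ or its complement is in the filter.
\end{proof}

Next we show that $\partial$ remains nontrivial after composing with any
nonconstant uniformly invariant function. We use the theorem of Slaman and
Steel \cite{SS} that a uniformly Turing invariant Borel function $g$ is
either constant in degree on a cone, or satisfies $g(x) \geq_T x$ on a cone.

\begin{prop}\label{pullback}
Suppose $g$ is a uniformly Turing invariant Borel function, and
$\partial(g(x),g(y))$ is a coboundary of $\equiv_T$ on a cone. Then $g$ is
constant in degree on a cone.
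\end{prop}

\begin{proof}
Suppose not. Fix a cone $C$ and a Borel $h \from C \to \R$ such that
$g(x) \geq_T x$ and $\partial(g(x),g(y)) = h(y) - h(x)$ for all
$x \equiv_T y$ in $C$. Let $u$ witness the uniformity of $g$.

We begin with a version of the usual game for finding pointed perfect sets
(see \cite{MSS}). Player I plays a triple of natural numbers $(e,d,M)$, and
then I and II alternately play the bits of reals $x$ and $v$. Player I wins
if
\[x \in C, \qquad \Phi_e(x) = v, \qquad \Phi_d(g(x)) = x, \qquad
|h(x)| \leq M,\]
where $\Phi_e$ is the $e$th Turing functional. Given a strategy for II,
choose $x \in C$ computing it, and choose $d$ and $M$ which work for $x$.
The response of II to $(e,d,M)$ followed by $x$ is computable from $x$,
uniformly in $e$. By the recursion theorem there is an $e$ for which this
response is $\Phi_e(x)$. So II has no winning strategy. By Borel determinacy,
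I has a winning strategy $\sigma$. Let $(e,d,M)$ be its first move.

Let $r \in \cantor$ code $\sigma$ and $u$, and let $x_j$ be the real that
$\sigma$ plays against $0^j \concat 1 \concat r$. From $x_j$ we can uniformly
compute $j$ and $r$, and hence any $x_i$. So $x_j \equiv_T x_0$ via a pair of
programs computable from $j$. Put $z = g(x_0)$. From $g(x_j)$ we can compute
$x_j$ using $\Phi_d$, then $j$ and $u$, and then a program computing $z$ from
$g(x_j)$. Thus there is a single procedure which, for every $j$, computes
both $j$ and $z$ from the oracle $g(x_j)$.

By the Kraft--Chaitin theorem, there is a prefix-free oracle machine which
acts as follows. It runs this procedure on its oracle, and reads $j$ as a
pair $\langle k,s \rangle$. Then for $l = s, s+1, \ldots$, it raises its
halting probability to $\min(1, 2^k(\Omega^z_l - \Omega^z_s))$. Let
$\gamma^y$ be its halting probability with oracle $y$. Since the universal
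machine simulates it after a fixed prefix, there is a $c$ such that
$\Omega^y - 2^{-c}\gamma^y$ is $y$-left-c.e.\ for every $y$. Approximating
$\Omega^y$ as the sum of these two parts, we see from Theorem~\ref{BLP} that
$d\gamma^y/d\Omega^y \leq 2^c$.

Now given $k$, choose $s$ so large that
$2^k(\Omega^z - \Omega^z_s) \leq 1$, and let
$y = g(x_{\langle k,s \rangle})$. Then $y \equiv_T z$ and
$\gamma^y = 2^k(\Omega^z - \Omega^z_s)$. Since $\partial(z,y) \leq 2M$,
\[2^k = \frac{d\gamma^y}{d\Omega^z}
= \frac{d\gamma^y}{d\Omega^y} \cdot \frac{d\Omega^y}{d\Omega^z}
\leq 2^c \exp(2M).\]
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $g$ be a uniformly Turing invariant Borel function with
$g(x) \equiv_T f(x)$ on a cone. By the definition of $\widetilde{E}$, we have
$\partial(f(x),f(y)) = t(y) - t(x)$ whenever $x \equiv_T y$. So on this cone,
$\partial(g(x),g(y))$ is the coboundary of $t(x) + \partial(f(x),g(x))$. By
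Proposition~\ref{pullback}, $f$ is constant in Turing degree on a cone.

A Turing degree contains only countably many $E$-classes, so there is a $z$
such that $f(x) \mathrel{E} z$ on a cone. There the real number
$t(x) - \partial(z,f(x))$ is Turing invariant, and hence is equal to some
constant $t_0$ on a smaller cone. This cone is mapped into the
$\widetilde{E}$-class of $(z,t_0)$.
\end{proof}

We close with the case that our method does not reach. On the oracles of
Lemma~\ref{digits}, $\partial$ differs by a coboundary from a cocycle into the
countable group generated by $\log 2$ and $\log 3$. We do not know whether
some countable subgroup of $\R$ serves on a whole cone. More generally, we
do not know whether any Borel cocycle from Turing equivalence to a countable
group is nontrivial on every cone.

\end{document}
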